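\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\let\le=\leqslant
\let\ge=\geqslant

\title{A short proof of Makarenko's theorem on\\ almost nilpotent fixed-point subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $G$ of order $n$ act on an associative algebra
$A$ over a field in which $n$ is invertible, and let the fixed-point
subalgebra $A^G$ have an ideal $I$ of finite codimension $m$ with
$I^d=0$. For soluble $G$, Makarenko proved that $A$ has a nilpotent
ideal whose index is bounded in terms of $n,d$ and whose codimension
is bounded in terms of $n,d,m$. We give a short, self-contained proof
with explicit bounds, the bound for the codimension being independent
of $d$. Combined with the Bergman--Isaacs theorem, the same proof
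applies to every finite group $G$, so that solubility can be dropped.
We also give a short proof of Makarenko's companion theorem on graded
algebras.
\end{abstract}

\section{Introduction}

Let a finite group $G$ of order $n$ act by automorphisms on an
associative algebra $A$ over a field in which $n$ is invertible.
Bergman and Isaacs~\cite{BI} showed that nilpotency passes from the
fixed-point subalgebra $A^G$ to $A$, with a bound for the index.
Makarenko~\cite[Theorem~1.1]{Ma} showed that, for soluble $G$, so
does ``almost nilpotency'', that is, the existence of a nilpotent
ideal of finite codimension. The essential point of her theorem is
that the index of the ideal obtained in $A$ is bounded independently
of the codimension of the ideal given in $A^G$. Our purpose is to give
a simple proof of this theorem. The proof yields the following
stronger statement.

\begin{theorem}\label{th1}
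Let a finite group $G$ of order $n$ act by automorphisms on an
associative algebra $A$, of any dimension, over a field $F$ in which
$n$ is invertible. Let $I$ be a two-sided ideal of $A^G$ such that
$I^d=0$ and $\dim A^G/I=m<\infty$. Then $A$ has a $G$-invariant
nilpotent two-sided ideal $H$ whose index is bounded in terms of $n$
and $d$, and whose codimension is finite and bounded in terms of $n$
and $m$. For soluble $G$ one can choose $H$ so that
$$H^{n^2(n+1)d}=0\qquad\text{and}\qquad \dim A/H\le n(mn)^{2n}.$$
\end{theorem}

In \cite{Ma} the group is assumed to be soluble, and the bound for
the codimension involves $d$ as well. For soluble groups we prove
everything that we use. For the other groups we quote one result, the
Bergman--Isaacs theorem.

Makarenko deduces her theorem from a result on graded
algebras~\cite[Theorem~1.2]{Ma}. We do not need that result, but a
simple case of our argument proves it in the following explicit form.

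\begin{theorem}\label{th2}
Let $A=\bigoplus_{g\in G}A_g$ be an associative algebra over any
field, graded by a finite group $G$ of order $n$. Let $I$ be a
two-sided ideal of the identity component $A_e$ such that $I^d=0$ and
$\dim A_e/I=m<\infty$. Then $A$ has a homogeneous two-sided ideal $H$
with
$$H^{n^3d}=0\qquad\text{and}\qquad \dim A/H\le m+(n-1)m^2.$$
\end{theorem}

The proof in \cite{Ma}, which is the only earlier one known to us,
uses Khukhro's method of generalized centralizers~\cite{Kh} in the
form developed by Makarenko and Khukhro for Lie algebras~\cite{MK}.
It builds $d^2+3$ levels of centralizers in each non-identity
component, with two kinds of representatives, describes the identity
component of the ideal generated by the last level and $I$, and
analyses long products by a succession of pigeonhole arguments. An
induction on $|G|$ then leads from gradings to soluble groups.

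We keep three ideas from this earlier work. The first, Khukhro's, is
to write fixed elements in terms of boundedly many chosen factors, to
pass to the kernels of linear maps defined by these factors, and to
repeat. The second is the shift of brackets from $(xy)(x'y')$ to
$x(yx')y'$, which occurs at the end of \cite[\S\,3]{Ma}. The third is
the observation that $I$ generates a nilpotent ideal of $A$; see
\cite[Lemma~2.3]{Ma}, where it is credited to Kharchenko.

The simplification comes from three changes. We factor out the ideal
generated by $I$ at the outset. We prove nilpotency for a
\emph{right} ideal, whose fixed elements are already sums of products
of the shape we need, so that no rewriting is required. Finally, we
replace the analysis of long products by Lemma~\ref{l-int}, which is
the Bergman--Isaacs theorem for an algebra of triangular matrices.
This lemma involves no grading, and that is why solubility becomes
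irrelevant.

Notation and three lemmas are collected in \S\,2.
Theorem~\ref{th2} is proved in \S\,3 and Theorem~\ref{th1} in \S\,4.
These two sections are independent of each other.

\section{Preliminaries}

Algebras are associative and need not have a unit. We write
$A^{\#}=F\oplus A$ for $A$ with a unit adjoined; the unit is fixed by
automorphisms and has degree $e$ in a grading. A product of subspaces
means the span of the corresponding products of elements. A right
ideal $R$ of $A$ generates the two-sided ideal $A^{\#}R$. Since
$RA^{\#}=R$, we have $(A^{\#}R)^k=A^{\#}R^k$, and so
\begin{equation}\label{e-right}
R^k=0\quad\Longrightarrow\quad (A^{\#}R)^k=0.
\end{equation}

The first two lemmas are due to Bergman and Isaacs~\cite{BI}, and
the arguments given for them are the standard ones.

\begin{lemma}\label{l-gr}
If an algebra $A$ is graded by a group of order $n$ and $(A_e)^d=0$,
then $A^{nd}=0$.
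\end{lemma}

\begin{proof}
Take homogeneous elements $a_1,\dots,a_{nd}$ of degrees
$g_1,\dots,g_{nd}$. Among the $nd+1$ partial products
$g_1\cdots g_i$, $0\le i\le nd$, some value occurs at $d+1$ places.
These places cut out of $a_1\cdots a_{nd}$ a run of $d$ adjacent
non-empty blocks, each lying in $A_e$. Hence $a_1\cdots a_{nd}=0$.
\end{proof}

For the rest of this section $G$ is a group of order $n$ acting on
$A$ by automorphisms, not necessarily faithfully, and $n$ is
invertible in $F$. ``Invariant'' means $G$-invariant. We use the
averaging map
$$t(a)=\frac1n\sum_{g\in G}a^g,\qquad a\in A^{\#}.$$
It satisfies $t(a^g)=t(a)$ for $g\in G$ and $t(ca)=c\,t(a)$ for
$c\in A^G$, and it maps every invariant subspace $V$ onto its
subspace of fixed points $V^G$. Put
$$f(d)=\begin{cases} nd&\text{if $G$ is soluble,}\\
h^d&\text{otherwise,}\end{cases}
\qquad\text{where}\quad h=\prod_{i=1}^{n}\left(\binom ni+1\right).$$

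\begin{lemma}[Bergman--Isaacs theorem]\label{l-bi}
If $(A^G)^d=0$, then $A^{f(d)}=0$.
\end{lemma}

\begin{proof}
Let $G$ be soluble. Taking fixed points commutes with extension of
scalars, so we may assume that $F$ is algebraically closed. If $G$ is
abelian, its common eigenspaces grade $A$ by the character group,
which has order $n$; the identity component is $A^G$, and
Lemma~\ref{l-gr} applies. In general, the abelian case for $G/G'$
acting on $A^{G'}$ gives $(A^{G'})^{|G:G'|d}=0$. Induction on the
order, applied to the commutator subgroup $G'$, then gives $A^{nd}=0$.

For other groups we quote the equality $A^{h^d}=0$ from~\cite{BI};
see also \cite[Theorem~1.4]{Mo}. As $h$ increases with $n$, the bound
holds for non-faithful actions too.
\end{proof}

The familiar device of triangular matrices turns this into a
statement about a single product of subspaces.

\begin{lemma}\label{l-int}
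Let $N=f(1)$, and let $Z_1,\dots,Z_N$ be invariant subspaces of $A$
such that $t(Z_iZ_{i+1}\cdots Z_j)=0$ whenever $1\le i\le j\le N$.
Then $Z_1Z_2\cdots Z_N=0$.
\end{lemma}

\begin{proof}
Let $T$ consist of the strictly upper triangular matrices
$(a_{ij})_{0\le i,j\le N}$ with $a_{ij}\in Z_{i+1}\cdots Z_j$ for
$i<j$. This is an algebra on which $G$ acts entrywise, and $T^G=0$ by
hypothesis. By Lemma~\ref{l-bi}, $T^N=0$. Denoting the matrix units
by $E_{ij}$, we obtain for any $z_i\in Z_i$
\[
z_1z_2\cdots z_NE_{0N}=(z_1E_{01})(z_2E_{12})\cdots(z_NE_{N-1,N})=0.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th2}}

The right ideal $IA^{\#}$ is homogeneous with identity component $I$.
By Lemma~\ref{l-gr} and~\eqref{e-right}, the homogeneous ideal
$P=A^{\#}IA^{\#}$ satisfies $P^{nd}=0$. Passing to $A/P$, we may
therefore assume that $\dim A_e\le m$, provided that we find a
homogeneous ideal $H$ of the stated codimension with $H^{n^2}=0$.

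For $g\ne e$ put
$$K_g=\{a\in A_g\mid A_gA_{g^{-1}}a=0\}.$$
The subspace $A_gA_{g^{-1}}\subseteq A_e$ is spanned by at most $m$
products $x_iy_i$ with $x_i\in A_g$, $y_i\in A_{g^{-1}}$. Thus $K_g$
contains the common kernel of the maps $a\mapsto y_ia$ from $A_g$ to
$A_e$, and so $\dim A_g/K_g\le m^2$.

The homogeneous right ideal $R=\sum_{g\ne e}K_gA^{\#}$ has identity
component $R_e=\sum_{g\ne e}B_g$, where $B_g=K_gA_{g^{-1}}$. Each
$B_g$ is a right ideal of $A_e$, and
$$B_g^2\subseteq (A_gA_{g^{-1}}K_g)A_{g^{-1}}=0.$$
In a product of $n$ factors taken from these $n-1$ right ideals some
factor is repeated, so the product is zero. Hence $(R_e)^n=0$, and
$R^{n^2}=0$ by Lemma~\ref{l-gr}. By~\eqref{e-right}, the homogeneous
ideal $H=A^{\#}R$ satisfies $H^{n^2}=0$. It contains every $K_g$, so
its codimension is at most $m+(n-1)m^2$. \qed

\section{Proof of the main result}

Let $A$, $G$ and $I$ be as in Theorem~\ref{th1}, and put $N=f(1)$.

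\medskip
{\bf Reduction to a finite-dimensional fixed-point subalgebra.}
The right ideal $IA^{\#}$ is invariant, and its subalgebra of fixed
points is $t(IA^{\#})=I\,t(A^{\#})=I$. By Lemma~\ref{l-bi}
and~\eqref{e-right}, the invariant ideal $P=A^{\#}IA^{\#}$ satisfies
$P^{f(d)}=0$. The algebra $(A/P)^G=t(A/P)$ is the image of $A^G$, so
it has dimension at most $m$. We replace $A$ by $A/P$ and assume,
until the last paragraph, that $\dim A^G\le m$.

\medskip
{\bf Construction of a subspace of bounded codimension.}
We define invariant subspaces
$A=K_0\supseteq K_1\supseteq\dots\supseteq K_N$ together with
auxiliary subspaces $X_k,Y_k$, $0\le k\le N$. Suppose that $K_k$ has
been defined. The subspace $t(K_kA^{\#})\subseteq A^G$ is spanned by
at most $m$ elements
$$t(xy)=\frac1n\sum_{g\in G}x^gy^g,\qquad x\in K_k,\quad y\in A^{\#}.$$
Let $X_k$ and $Y_k$ be the spans of the $G$-orbits of the chosen
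elements $x$ and $y$, respectively. They are invariant, they have
dimension at most $mn$, and
\begin{equation}\label{e-xy}
X_k\subseteq K_k,\qquad t(K_kA^{\#})\subseteq X_kY_k.
\end{equation}
If $k<N$, put
$$W_k=\sum_{i=0}^{k}Y_i(X_{i+1}Y_{i+1})\cdots(X_kY_k),\qquad
K_{k+1}=\{a\in K_k\mid t(W_ka)=0\},$$
the summand with $i=k$ being $Y_k$. The subspace $K_{k+1}$ is
invariant, because $W_k$ is invariant and $t(wa^g)=t(w^{g^{-1}}a)$.

Each element $w$ of a basis of $W_k$ imposes at most $m$ linear
conditions on $a$, since $t(wa)\in A^G$. As
$\dim W_k\le N(mn)^{2N-1}$ at each of the $N$ steps,
\begin{equation}\label{e-codim}
\dim A/K_N\le N^2m(mn)^{2N-1}.
\end{equation}

\medskip
{\bf The nilpotent ideal.}
Consider the invariant subspaces $Z_k=Y_{k-1}X_k$ of $A$, where
$1\le k\le N$. For $1\le i\le j\le N$ we have
$$Z_i\cdots Z_j=Y_{i-1}(X_iY_i)\cdots(X_{j-1}Y_{j-1})X_j
\subseteq W_{j-1}K_j,$$
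so $t(Z_i\cdots Z_j)=0$ by the definition of $K_j$.
Lemma~\ref{l-int} gives $Z_1\cdots Z_N=0$.

Now let $R=K_NA^{\#}$, an invariant right ideal. Since
$K_N\subseteq K_k$, it follows from~\eqref{e-xy} that
$R^G=t(R)\subseteq X_kY_k$ for every $k=0,\dots,N$. Therefore
$$(R^G)^{N+1}\subseteq (X_0Y_0)(X_1Y_1)\cdots(X_NY_N)
=X_0\,Z_1\cdots Z_N\,Y_N=0.$$
By Lemma~\ref{l-bi} applied to $R$, and by~\eqref{e-right}, the
invariant two-sided ideal $A^{\#}R$ satisfies
$(A^{\#}R)^{f(N+1)}=0$. It contains $K_N$, so its codimension is
bounded by~\eqref{e-codim}.

Return to the original algebra $A$, and let $H$ be the full preimage
of this ideal. Since $P^{f(d)}=0$, we have
$$H^{f(N+1)f(d)}=0\qquad\text{and}\qquad
\dim A/H\le N^2m(mn)^{2N-1}.$$
Here $N=f(1)$ and $f(N+1)$ are bounded in terms of $n$, and $f(d)$ in
terms of $n$ and $d$. For soluble $G$ we have $N=n$ and $f(d)=nd$,
and the two bounds become $n^2(n+1)d$ and $n(mn)^{2n}$. This proves
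Theorem~\ref{th1}. \qed

\end{document}
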